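# Unique optimal shapes for generic planar immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold's discriminant divides the closed immersed plane curves into connected components. We define a Möbius-invariant energy, a version of the Loewner energy for curves with double points, that turns every component into a potential well with exactly one critical curve up to Möbius transformations. No truncation parameter is involved. The critical curve is real algebraic, crosses itself at right angles, and has all symmetries of its topological type. Gradient descent with an explicit step size converges to it at a geometric rate from every curve of finite energy.

## 1. Introduction

A closed $C^1$-immersion of the circle into the plane is *generic* if its only self-intersections are transverse double points. The other immersions form Arnold's *discriminant* [1]. Following Lagemann and von der Mosel [14], we call the connected components of its complement *compartments*. The winding number and the Arnold invariants $J^+$, $J^-$, $St$ are constant on each compartment, and $n=J^+-J^-$ is the number of double points.

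The question behind [14] is whether compartments are potential wells of an energy whose minimizers can serve as optimal curves. In that paper the tangent-point energy is truncated near the double points and minimized among curves that are straight within a prescribed distance $\eta$ of them. Removing the truncation produces almost-minimizers with right angles. These curves depend on $\eta$. It is not known whether they are unique or whether there are further critical points, and symmetry of the minimizers is left open even for the figure-eight. Earlier, Dunning [9] treated the figure-eight with a truncated Möbius energy, Karpenkov [12] defined a Möbius energy of graphs, and Karpenkov and Sossinsky [13] proposed to find normal forms of diagrams by energy descent.

Ideally an energy should blow up at the discriminant, have a single critical point in each compartment, and lead every curve to that point by descent. The analogous hope for unknots goes back to Freedman, He and Wang [11]. For embedded plane curves it has been realized by Blatt [4] with the Möbius energy, and by Bridgeman, Bromberg, Vargas Pallete and Wang [8] with the Loewner energy. Bonk, Junnila, Rohde and Wang [6] proved uniqueness of Loewner minimizers among isotopic Jordan curves through prescribed points. For general knot types, the available flows converge to some critical point, with no uniqueness statement; see [10].

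We construct an energy with all three properties in every compartment of curves with double points.

### 1.1. Subdivisions

We identify the plane with $\mathbb C\subset\hat{\mathbb C}$, consider curves up to orientation-preserving reparametrization, and fix a compartment $\mathcal C$ with $n\ge1$. It is classical that two generic immersions lie in the same compartment exactly if an orientation-preserving homeomorphism of the plane carries one onto the other. A *curve of type $\mathcal C$* is the image of a member of $\mathcal C$ under an orientation-preserving homeomorphism of $\hat{\mathbb C}$.

Such a curve has $2n$ arcs between consecutive double points and cuts the sphere into $n+2$ faces. To form a *subdivision*, mark one point on each arc and a centre in each face. Then join each centre, by disjoint arcs inside its face, to all corners and marked points of that face. The result is a triangulation with $8n$ triangles, whose combinatorial type $M$ depends only on $\mathcal C$. Double points have degree $8$, marked points have degree $4$, and the centre of a face with $k$ corners has degree $2k$.

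Most of our arguments apply to any triangulation $M$ of the oriented sphere in which each triangle has three distinct vertices. Let $\Delta\subset\mathbb C$ be a closed equilateral triangle of side $1$ centred at $0$. Gluing copies of $\Delta$ according to $M$ gives a Riemann surface, which we identify with $\hat{\mathbb C}$. Denote its triangulation by $\Gamma_*$. A *drawing* of $M$ is the image of $\Gamma_*$ under an orientation-preserving homeomorphism of $\hat{\mathbb C}$, with its cells labelled by those of $M$.

### 1.2. A conformal energy

Let $\phi_\pm$ map the two half-planes conformally onto the two sides of a Jordan curve through $\infty$, fixing $\infty$. By a theorem of Wang [22], the Loewner energy of the curve is
$$\frac1\pi\sum_\pm\int\big|(\log\phi_\pm')'\big|^2 .$$
It coincides with the universal Liouville action of Takhtajan and Teo [20] up to normalization. On the boundary, $\operatorname{Im}\log\phi'_\pm$ is the tangent angle; compare [21]. So this is a conformally invariant $H^{1/2}$-seminorm of the tangent angle, a scale-invariant counterpart of the seminorm $[\gamma']_{1-1/q,q}$ that governs the tangent-point energy. It is finite for the same curves as the Möbius energy [3]; see also [15].

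We use the same formula, but measure angles against a differential adapted to the topology. Let $\Gamma$ be a drawing with vertices $p_v$ of degrees $d_v$. Since $\sum_v(d_v-6)=-12$, there is a meromorphic $6$-differential $\Omega$ with divisor $\sum_v(d_v-6)p_v$, unique up to a constant factor. If no vertex lies at $\infty$, then
$$\Omega=\prod_v(z-p_v)^{d_v-6}\,dz^6 .$$
The metric $|\Omega|^{1/6}$ is flat away from the vertices, and we call lengths in it *flat lengths*. For a triangle $T$ of $\Gamma$, let $\phi_T:\Delta\to T$ be the homeomorphism that is conformal in the interior and matches corresponding corners. Write
$$\phi_T^*\Omega=e^{6\Psi_T}d\zeta^6,\qquad \Psi_T=\psi_T+i\theta_T ,$$
with $\Psi_T$ holomorphic in the interior of $\Delta$.

**Definition 1.1.** The energies of a drawing $\Gamma$ and of a curve $\gamma$ of type $\mathcal C$ are
$$E(\Gamma):=\frac1\pi\sum_T\int_\Delta|\Psi_T'|^2,\qquad \mathcal E(\gamma):=\inf\{E(\Gamma):\Gamma\text{ is a subdivision of }\gamma\}.$$

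Both take values in $[0,\infty]$ and are Möbius invariant. Note that $|\Psi_T'|=|\nabla\theta_T|$, and that on $\partial\Delta$ the function $\theta_T$ measures the angle between the edges and the directions of $\Omega$.

### 1.3. Main results

**Theorem 1.2 (Curves of finite energy).**

1. The compartment $\mathcal C$ contains a real-analytic curve $\gamma_*$ with right angles and $\mathcal E(\gamma_*)=0$. Its image is the set $\{|R|=1\}$ for a rational function $R$ of degree $2n$ whose critical values lie in $\{0,1,\infty\}$. Every symmetry of the underlying plane graph, including the orientation-reversing ones, is induced by a Euclidean isometry of $\gamma_*$.
2. Let $\gamma\in\mathcal C$ have an arclength parametrization of class $W^{2-1/q,q}$ for some $q>2$. If $\gamma$ is of class $C^{1,1}$ near its double points and crosses there at right angles, then $\mathcal E(\gamma)<\infty$.

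Part 2 covers the almost-minimizers constructed in [14].

**Theorem 1.3 (Compartments are potential wells).** For every $\Lambda>0$ there is $K=K(\Lambda)$, independent of $\mathcal C$, such that the following hold.

1. If $\mathcal E(\gamma)\le\Lambda$, then the infimum defining $\mathcal E(\gamma)$ is attained, and $\gamma$ is the image of $\gamma_*$ under a $K$-quasiconformal map.
2. Every sequence of curves of type $\mathcal C$ with energy at most $\Lambda$ has a subsequence that converges uniformly, after Möbius transformations and reparametrizations, to a curve of type $\mathcal C$ with energy at most $\Lambda$.
3. If $\gamma_k\in\mathcal C$ converge in $C^1$ to an immersion in the discriminant, then $\mathcal E(\gamma_k)\to\infty$.

We use a weak notion of criticality, which strengthens the next theorem. A curve $\gamma$ of finite energy is *critical* if
$$\limsup_{t\searrow0}\frac{\mathcal E(F_t\circ\gamma)-\mathcal E(\gamma)}t\ge0$$
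for every smooth family of diffeomorphisms $F_t$ of $\hat{\mathbb C}$ that starts at the identity and is conformal near $\gamma$. Local minimizers are critical.

**Theorem 1.4 (Uniqueness of critical curves).** The critical curves of type $\mathcal C$ are exactly the Möbius images of $\gamma_*$.

To describe the descent, put $\delta(\zeta):=\operatorname{dist}(\zeta,\partial\Delta)$ and
$$S_T:=\Psi_T''-\tfrac12(\Psi_T')^2 .$$
Let $\mu_\Gamma$ be the Beltrami differential with $\phi_T^*\mu_\Gamma=-\delta^2\,\overline{S_T}$ for all $T$. By Proposition 4.1 below, this is a positive multiple of the negative gradient of $E$ for the metric $\sum_T\int\delta^{-2}|\phi_T^*\mu|^2$. We say that drawings converge if all the maps $\phi_T$ converge uniformly.

**Theorem 1.5 (Global convergence of gradient descent).** Let $\Gamma_0$ be a drawing of $M$ with $E(\Gamma_0)\le\Lambda$, and set $t:=1/(40(1+\Lambda))$. Define $\Gamma_{j+1}:=F_j(\Gamma_j)$, where $F_j$ is the quasiconformal map with Beltrami coefficient $t\mu_{\Gamma_j}$ that fixes $0,1,\infty$. Then
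$$E(\Gamma_{j+1})\le r\,E(\Gamma_j)\qquad\text{for some }r=r(M,\Lambda)<1,$$
and $\Gamma_j$ converges to a Möbius image of $\Gamma_*$. The set of drawings with $E\le\Lambda$, taken modulo Möbius transformations, is compact and contractible.

In particular, every plane curve $\gamma$ of type $\mathcal C$ and finite energy is carried to a Möbius image of $\gamma_*$ by an ambient isotopy of the plane along which the energy never exceeds $\mathcal E(\gamma)$.

**Remarks.** 1. We place the centre of the unbounded face at $\infty$, which determines $\gamma_*$ up to similarities. Thus, for prescribed winding number and Arnold invariants, there is exactly one normalized critical curve for each compartment with these invariants. For the figure-eight it is Bernoulli's lemniscate $|1-z^2|=1$. For the circle with $n$ outward curls it is $|4z^n(1-z^n)|=1$, and for the trefoil shadow it is $|z^3+1|^2=4|z|^3$.

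2. The curve $\gamma_*$ itself is classical: $R$ is a Belyi function, and $\Gamma_*$ is the equilateral realization of a dessin d'enfants [18]. What is new is the variational theory. The first variation formula and the descent direction are modelled on their counterparts for Jordan curves [20, 19, 8]. The pairing of angles with logarithmic lengths in Section 4 is inspired by Rivin's work on circle patterns [17].

3. We do not prove uniqueness for the tangent-point or Möbius energy. Our energy is built from conformal maps, and since its minimum is zero in every compartment it does not bound $n$. The descent is discrete in time, and we do not claim that the intermediate curves are $C^1$.

Section 2 proves Theorem 1.2. Section 3 studies drawings of finite energy and proves Theorem 1.3. Critical points are classified in Section 4, and the descent is treated in Section 5. The appendix contains an elementary lemma on triangles. We write $|\Delta|$ for the area of $\Delta$, $\partial=\partial_\zeta$, and $\bar\partial=\partial_{\bar\zeta}$.

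## 2. Existence of curves of finite energy

**Lemma 2.1.** A drawing has zero energy if and only if it is a Möbius image of $\Gamma_*$.

*Proof.* The gluing maps of the equilateral surface rotate by multiples of $\pi/3$. Hence the forms $d\zeta^6$ fit together to a differential of order $d_v-6$ at each vertex $v$. This is $\Omega$, so $E(\Gamma_*)=0$.

Conversely, suppose all $\Psi_T$ are constant. Then each $\phi_T$ parametrizes the sides of $T$ with constant flat speed, so these maps agree on common edges. Together they form a homeomorphism of the equilateral surface onto $\hat{\mathbb C}$ that is conformal off finitely many analytic arcs, hence conformal. ∎

*Proof of Theorem 1.2.*

*Step 1: the optimal curve.* Let $\gamma_*$ be the curve formed by those edges of $\Gamma_*$ that correspond to the original curve, with the centre of the unbounded face placed at $\infty$. Its energy is zero by Lemma 2.1.

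Colour the faces black and white like a checkerboard. Map each white triangle conformally onto the upper or lower half of the unit disc, sending the double point, the marked point and the centre to $1$, $-1$ and $0$. Orientation dictates which half is used. Map each black triangle in the same way onto a half of the exterior of the disc, with the centre going to $\infty$.

Adjacent triangles are mirror images of each other, and so are their targets. By Schwarz reflection these maps form a rational function $R$ of degree $8n/4=2n$. It has local degree $2$ at the double points and is unbranched at all other points except possibly the centres. So $\gamma_*=\{|R|=1\}$ is a real-analytic generic immersion with right angles, and it lies in $\mathcal C$.

A symmetry of the plane graph induces an isometry of the equilateral surface that fixes $\infty$. This is a conformal or anticonformal automorphism of $\mathbb C$ of finite order, hence a Euclidean isometry.

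*Step 2: finiteness.* Let $\gamma$ be as in part 2. Choose the marked points where $\gamma$ is $C^{1,1}$. Choose the auxiliary arcs of class $C^{1,1}$ so that all angles at a vertex $v$ equal $2\pi/d_v$. This is possible because $\gamma$ has right angles.

Fix a triangle $T$, and a Möbius coordinate in which $\infty$ is neither a vertex nor a point of $T$. The sides of $T$ are of class $C^{1,1-2/q}$. By the Kellogg–Warschawski theorem and its version for corners [16, Theorems 3.5 and 3.9], $\phi_T'$ extends continuously and without zeros to the open sides. Near the corner $\zeta_v$, the functions
$$\frac{\phi_T(\zeta)-p_v}{(\zeta-\zeta_v)^{6/d_v}}\qquad\text{and}\qquad\frac{\phi_T'(\zeta)}{(\zeta-\zeta_v)^{6/d_v-1}}$$
are continuous and nonzero. Therefore $e^{\Psi_T}=\phi_T'\prod_v(\phi_T-p_v)^{d_v/6-1}$ is continuous and nonzero on $\Delta$.

On each side, $\theta_T$ equals, up to a constant, the tangent angle plus $\sum_v(d_v/6-1)\arg(z-p_v)$. Near a corner this is a Lipschitz function of Euclidean arclength, and $\phi_T'\in L^p(\partial\Delta)$ for some $p>1$. So there $\theta_T\in W^{1,p}\subset H^{1/2}$. Away from the corners, $\phi_T$ is bilipschitz on $\partial\Delta$ and the tangent angle lies in $W^{1-1/q,q}\subset H^{1/2}$.

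Thus $\theta_T\in H^{1/2}(\partial\Delta)$, and its harmonic extension has finite Dirichlet integral. ∎

## 3. The energy space and compactness

We use the following standard facts on quasiconformal maps [2].

- $K$-quasiconformal maps of $\hat{\mathbb C}$ that send three uniformly separated points to three uniformly separated points form a precompact family, and their limits are $K$-quasiconformal.
- Normalized solutions of Beltrami equations converge uniformly if the coefficients are uniformly bounded away from $1$ in modulus and converge almost everywhere. A smooth coefficient $t\mu$ gives diffeomorphisms depending smoothly on $t$.
- Quasiconformal maps preserve null sets, and analytic arcs are removable.
- Quasiconformal maps of $\hat{\mathbb C}$ are quasisymmetric. In particular, they never map two arcs that leave a point at a positive angle onto two $C^1$-arcs that leave a point in the same direction.

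For an arc $I\subset\partial\Delta$, we write $\langle u\rangle_I$ for the mean of $u$ over $I$.

**Lemma 3.1 (Boundary values).** Let $\Psi$ be holomorphic in the interior of $\Delta$, with $\int|\Psi'|^2\le\pi\Lambda$. For every $p\ge1$ and every arc $I\subset\partial\Delta$, its trace satisfies
$$\big\langle e^{p|\Psi-\langle\Psi\rangle_I|}\big\rangle_I\le C(p,\Lambda).\tag{3.1}$$
Moreover, $\langle|\Psi-\langle\Psi\rangle_I|^2\rangle_I\to0$ uniformly as $|I|\to0$. A primitive $W$ of $e^\Psi$ is continuous on $\Delta$ and absolutely continuous on $\partial\Delta$, with $dW=e^\Psi d\zeta$.

*Proof.* By the trace theorem,
$$\iint_{\partial\Delta\times\partial\Delta}\frac{|\Psi(x)-\Psi(y)|^2}{|x-y|^2}\le C\Lambda .$$
The part of this integral over $I\times I$ is scale invariant. It dominates the mean square oscillation on $I$ and tends to zero uniformly with $|I|$. Trudinger's inequality for $H^{1/2}$ on an interval gives (3.1).

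The dilates $\Psi(\rho\,\cdot)$ converge to $\Psi$ in $H^1(\Delta)$ as $\rho\nearrow1$. With (3.1), this gives $e^{\Psi(\rho\,\cdot)}\to e^\Psi$ in $L^2(\partial\Delta)$. The claim on $W$ follows by integration along $\partial\Delta$ and the maximum principle. ∎

The primitive $W_T$ of $e^{\Psi_T}$ is $\phi_T$ written in a flat coordinate $\int\Omega^{1/6}$. Thus each edge $e$ of a drawing of finite energy has finite flat length $L_e$, and its flat arclength element is $ds=e^{\psi_T}|d\zeta|$.

**Lemma 3.2 (Matching across edges).** Let $E(\Gamma)<\infty$. If $T$ and $T'$ share the edge $e$, then $\theta_T-\theta_{T'}$, viewed as a function on $e$, is constant almost everywhere. Moreover,
$$\sum_T\int_\Delta d(a\circ\phi_T)\wedge d\theta_T=0\qquad\text{for all real }a\in C^\infty(\hat{\mathbb C}).\tag{3.2}$$

*Proof.* In a flat coordinate, both $e^{i\theta_T}$ and $e^{i\theta_{T'}}$ are constant multiples of the unit tangent of $e$. So $\theta_T-\theta_{T'}$ takes values in a coset of $2\pi\mathbb Z$. By the inequalities of Jensen and Cauchy–Schwarz,
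$$\frac{\int_I|\theta_T-\langle\theta_T\rangle_I|\,ds}{\int_I ds}\le\big\langle e^{2(\psi_T-\langle\psi_T\rangle_I)}\big\rangle_I^{1/2}\,\big\langle|\theta_T-\langle\theta_T\rangle_I|^2\big\rangle_I^{1/2}.$$
By Lemma 3.1, $\theta_T$ has vanishing mean oscillation with respect to $ds$, and so has $\theta_{T'}$. A function of vanishing mean oscillation on an interval with values in a discrete set is constant [7].

Suppose first that $a$ vanishes near the vertices. Apply Stokes' theorem on $\rho\Delta$ and let $\rho\nearrow1$, using the $L^2$-convergence of $\theta_T(\rho\,\cdot)$ and $e^{\Psi_T(\rho\,\cdot)}$ on $\partial\Delta$. The left side of (3.2) becomes
$$-\sum_e\int_e(\theta_T-\theta_{T'})\,da .$$
This vanishes because the difference is constant and $\int_e da=0$. Since points have zero capacity, such functions $a$ are dense for the Dirichlet norm. This proves (3.2) in general. ∎

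**Proposition 3.3 (Energy controls distortion).** If $E(\Gamma)\le\Lambda$, then $\Gamma=f(\Gamma_*)$ for a $K$-quasiconformal map $f$, where $K$ depends only on $\Lambda$.

*Proof.* By (3.1) and Jensen's inequality, adjacent arcs $I,I'\subset\partial\Delta$ of equal length satisfy
$$\int_Ie^{\psi_T}\le C(\Lambda)\int_{I'}e^{\psi_T}.$$
In particular, the three flat side lengths of $T$ are comparable. Let $h_T:\partial\Delta\to\partial\Delta$ map each side to itself with speed $e^{\psi_T}/L_e$. Then $h_T$ is quasisymmetric with a constant depending only on $\Lambda$. The Beurling–Ahlfors extension, transported by a bilipschitz map from a disc, extends it to a $K(\Lambda)$-quasiconformal self-map $H_T$ of $\Delta$.

The maps $\phi_T\circ H_T^{-1}$ parametrize all edges with constant flat speed, so they agree on common edges. They define a homeomorphism $f$ of the equilateral surface onto $\hat{\mathbb C}$. It is $K$-quasiconformal because the edges of $\Gamma_*$ are removable. ∎

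Consequently the edges of a drawing of finite energy have zero area.

**Lemma 3.4 (Lower semicontinuity).** Let $K$-quasiconformal maps $f_k$ converge uniformly to a homeomorphism $f$. Then $\Gamma_k:=f_k(\Gamma_*)$ converges to $\Gamma:=f(\Gamma_*)$. The functions $\Psi'_{T,k}$ converge to $\Psi_T'$ locally uniformly, and $E(\Gamma)\le\liminf_k E(\Gamma_k)$.

*Proof.* The maps $f_k^{-1}\circ\phi_{T,k}$ can be viewed as $K$-quasiconformal self-maps of $\Delta$ fixing the corners. They form a precompact family. For each limit $g$, the map $f\circ g$ is conformal and hence equals $\phi_T$. So $\phi_{T,k}\to\phi_T$ uniformly. In a suitable Möbius coordinate,
$$\Psi_T'=\frac{\phi_T''}{\phi_T'}+\sum_v\Big(\frac{d_v}6-1\Big)\frac{\phi_T'}{\phi_T-p_v}.$$
This gives the convergence of $\Psi'_{T,k}$, and Fatou's lemma gives the inequality. ∎

**Lemma 3.5 (No collapse).** Let immersions $\gamma_k$ converge in $C^1$ to an immersion in $\mathbb C$. Suppose that $K$-quasiconformal maps $f_k$ carry the image of $\gamma_*$ onto that of $\gamma_k$. Then a subsequence of $f_k$ converges uniformly to a $K$-quasiconformal map.

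*Proof.* We may assume that $f_k^{-1}(\infty)\to y$. Fix distinct points $y_1,y_2\ne y$ on $\gamma_*$. If $|f_k(y_1)-f_k(y_2)|$ stays bounded away from zero along a subsequence, the three-point criterion applies.

Otherwise let $A_k$ be the similarity that sends $f_k(y_1),f_k(y_2)$ to $0,1$. A subsequence of $A_k\circ f_k$ converges to a quasiconformal map $f$. The scale factors of $A_k$ tend to infinity, so $C^1$-convergence implies that $f(\gamma_*)\cap\mathbb C$ is a finite union of straight lines. All vertices of $\gamma_*$ have degree four, so there are at most two lines. Each case is impossible:

- A single line has no double point.
- Two crossing lines form two closed curves in $\hat{\mathbb C}$, whereas going straight through each vertex of $\gamma_*$ gives only one.
- Two parallel lines are tangent at $\infty$, which contradicts quasisymmetry. ∎

*Proof of Theorem 1.3.* Take a minimizing sequence of subdivisions $f_k(\Gamma_*)$ of $\gamma$, with $f_k$ from Proposition 3.3. Apply Lemma 3.5 to the maps $f_1^{-1}\circ f_k$, which preserve the image of $\gamma_*$. It shows that a subsequence of $f_k$ converges to a homeomorphism $f$. By Lemma 3.4, $f(\Gamma_*)$ is a minimizing subdivision of $\gamma$. Together with Proposition 3.3 this proves part 1.

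For part 2, write $\gamma_k=f_k\circ\gamma_*$ using minimizing subdivisions. Normalize $f_k$ by Möbius transformations, pass to a convergent subsequence, and use Lemma 3.4.

For part 3, suppose the energies are bounded along a subsequence, and let $\gamma$ be the $C^1$-limit. Then $\gamma_k=f_k\circ\gamma_*\circ r_k$ with $K$-quasiconformal $f_k$ and reparametrizations $r_k$. By Lemma 3.5 we may assume $f_k\to f$, so $\gamma_*\circ r_k\to f^{-1}\circ\gamma$ uniformly.

By Helly's theorem the monotone maps $r_k$ subconverge to a monotone map $r_\infty$. It is continuous because $\gamma_*$ is nowhere locally constant, and injective because $\gamma$ is an immersion. Thus $\gamma=f\circ\gamma_*\circ r_\infty$ has exactly $n$ double points and no other self-intersections. They are transverse by quasisymmetry. So $\gamma$ is generic, a contradiction. ∎

## 4. Critical points

We first expand the energy with an error term that is independent of $M$. For a family $u=(u_T)$ of functions on $\Delta$, write $\|u\|^2:=\sum_T\int_\Delta|u_T|^2$.

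**Proposition 4.1 (Expansion of the energy).** Let $E(\Gamma)<\infty$. Let $\nu_T$ be smooth with compact support in the interior of $\Delta$, and $|\nu_T|\le\frac12$. Let $F$ be a diffeomorphism of $\hat{\mathbb C}$ whose Beltrami coefficient $\mu$ satisfies $\phi_T^*\mu=\nu_T$ for all $T$. Then
$$\Big|E(F(\Gamma))-E(\Gamma)-\frac4\pi\operatorname{Re}\sum_T\int_\Delta S_T\nu_T\Big|\le10\big(\|\partial\nu\|^2+\|\nu\Psi'\|^2\big).\tag{4.1}$$

*Proof.* A tilde marks the objects belonging to $F(\Gamma)$. We omit the index $T$ where possible.

*Step 1: two auxiliary functions.* The map $F$ is conformal near all edges and vertices. So the $(6,0)$-part of $F^*\tilde\Omega$ has the same zeros and poles as $\Omega$, and it equals $e^{6\sigma}\Omega$ for some $\sigma\in C^\infty(\hat{\mathbb C})$. Put $s:=\sigma\circ\phi_T\in H^1(\Delta)$.

The self-map $g:=\tilde\phi_T^{-1}\circ F\circ\phi_T$ of $\Delta$ has Beltrami coefficient $\nu$ and preserves each side. By reflection it extends conformally across the sides and the corners, with $g'>0$ on $\partial\Delta$. Hence $\tau:=\log\partial g$ can be chosen smooth on $\Delta$ and real on $\partial\Delta$. The chain rule gives, up to a constant,
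$$\tilde\Psi\circ g=\Psi+s-\tau .\tag{4.2}$$

If $\bar\partial G=\nu\,\partial G$, then $L=\log\partial G$ satisfies $\bar\partial L=\partial\nu+\nu\,\partial L$. Applied to $g$ and to $\tilde W_T\circ g$, this yields
$$\bar\partial\tau=\partial\nu+\nu\,\partial\tau,\qquad \bar\partial s=\partial\nu+\nu\Psi'+\nu\,\partial s .\tag{4.3}$$

Write $J(u)=|\partial u|^2-|\bar\partial u|^2$ for the Jacobian. We have $\int_\Delta J(\tau)=0$ because $\tau$ is real on $\partial\Delta$. Also $\sum_T\int_\Delta J(s)=\int_{\hat{\mathbb C}}J(\sigma)=0$. With $x:=\|\partial\nu\|$ and $y:=\|\nu\Psi'\|$, equation (4.3) therefore gives
$$\|\partial\tau\|=\|\bar\partial\tau\|\le2x,\qquad\|\partial s\|=\|\bar\partial s\|\le2(x+y).\tag{4.4}$$

*Step 2: the linear term.* By (4.2) and a change of variables,
$$\pi E(F(\Gamma))=\sum_T\int J(\Psi+s-\tau)=\pi E(\Gamma)+2\operatorname{Re}\sum_T\int\Psi'\,\overline{\partial(s-\tau)}+\sum_T\int J(s-\tau).$$
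For a function $a+ib$ with $a,b$ real, the Cauchy–Riemann equations for $\Psi$ give
$$2\operatorname{Re}\int\Psi'\,\overline{\partial(a+ib)}=\int da\wedge d\theta+\int\nabla\theta\cdot\nabla b,$$
$$2\operatorname{Re}\int\Psi'\,\bar\partial(a+ib)=\int da\wedge d\theta-\int\nabla\theta\cdot\nabla b .$$
For $\tau$, the last integral vanishes, since $\theta$ is harmonic and $\operatorname{Im}\tau=0$ on $\partial\Delta$. For $s$, the integrals $\int da\wedge d\theta$ sum to zero by (3.2). Hence, by (4.3) and an integration by parts,
$$2\operatorname{Re}\sum_T\int\Psi'\,\overline{\partial(s-\tau)}=-2\operatorname{Re}\sum_T\int\Psi'(\bar\partial s+\bar\partial\tau)=4\operatorname{Re}\sum_T\int S\nu-2\operatorname{Re}\sum_T\int\nu\Psi'(\partial s+\partial\tau).$$

By (4.4), the last term and $\sum_T\int J(s-\tau)$ are together bounded in modulus by
$$2y(4x+2y)+(4x+2y)^2\le28(x^2+y^2).$$
Division by $\pi$ gives (4.1). ∎

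The condition $S_T=0$ says that $W_T$ is a Möbius transformation, so it allows each triangle to be bent into a circular triangle. The next proposition shows that bent triangles cannot be assembled into a closed surface.

**Proposition 4.2 (Rigidity).** If $E(\Gamma)<\infty$ and $S_T=0$ for all $T$, then $E(\Gamma)=0$.

*Proof.* The equation $S_T=0$ implies $e^{\Psi_T}=\lambda_T^{-2}$ for a complex affine function $\lambda_T$. Since $\Psi_T'\in L^2$, the function $\lambda_T$ has no zero in the closed triangle $\Delta$. Write $\log\lambda_T=\alpha+i\beta$.

Let $[a,b]$ be the positively oriented side of $\Delta$ that corresponds to an edge $e$ of $T$. The number
$$\ell_e:=\Big|\int_e\Omega^{1/6}\Big|=\Big|\int_a^b\lambda_T^{-2}\,d\zeta\Big|=e^{-\alpha(a)-\alpha(b)}$$
depends only on $e$, not on the adjacent triangle used to compute it. The turning angle
$$\kappa_{T,e}:=\theta_T(b)-\theta_T(a)=-2\big(\beta(b)-\beta(a)\big)$$
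changes sign when $T$ is replaced by the other triangle at $e$, by Lemma 3.2. Therefore
$$0=\sum_T\sum_{e\subset\partial T}\kappa_{T,e}\log\ell_e=2\sum_T\sum_{[a,b]}\big(\alpha(a)+\alpha(b)\big)\big(\beta(b)-\beta(a)\big)=4\sum_TA_T .$$
Here $A_T$ is the signed area of the straight triangle whose vertices are the values of $\log\lambda_T$ at the corners of $\Delta$.

If $\lambda_T$ is constant, then $A_T=0$. Otherwise $\lambda_T(\Delta)$ is a positively oriented equilateral triangle not containing $0$, and $A_T>0$ by Lemma A.1. So all $\lambda_T$ are constant. ∎

*Proof of Theorem 1.4.* The Möbius images of $\gamma_*$ minimize the energy and are therefore critical.

Conversely, let $\gamma$ be critical, and let $\Gamma$ be a minimizing subdivision, which exists by Theorem 1.3. Suppose some $S_T$ is not identically zero. Choose smooth, compactly supported $\nu$ with $\operatorname{Re}\sum_T\int S_T\nu_T<0$, and let $F_t$ be the normalized diffeomorphisms belonging to $t\nu$. They are conformal near $\gamma$, and (4.1) gives
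$$\mathcal E(F_t\circ\gamma)\le E(F_t(\Gamma))\le\mathcal E(\gamma)-ct+O(t^2)$$
with $c>0$. This contradicts criticality. Hence all $S_T$ vanish, and Proposition 4.2 and Lemma 2.1 finish the proof. ∎

## 5. Gradient descent

Put $N(\Gamma):=\|\delta S\|$. The mean value and Cauchy inequalities on discs in $\Delta$ give, with $E=E(\Gamma)$,
$$\delta^2|\Psi_T'|^2\le E,\qquad \delta^2|S_T|\le\sqrt{2E}+\tfrac E2\le1+E,\qquad\delta^2|S_T|\le3N(\Gamma).\tag{5.1}$$

**Lemma 5.1 (One step).** Let $E(\Gamma)\le\Lambda$ and $0\le t\le1/(40(1+\Lambda))$. If $F$ has Beltrami coefficient $t\mu_\Gamma$, then
$$E(F(\Gamma))\le E(\Gamma)-tN(\Gamma)^2 .$$

*Proof.* Choose smooth functions $\delta_k$ with compact support in the interior of $\Delta$ such that $0\le\delta_k\le\delta$, $|\nabla\delta_k|\le1$ and $\delta_k\to\delta$. Set $\nu=-t\delta_k^2\,\overline S$ and $N_k=\|\delta_kS\|$.

By (5.1) and $\partial\overline S=0$, we have
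$$|\nu|\le\tfrac1{40},\qquad\|\partial\nu\|\le tN_k,\qquad\|\nu\Psi'\|^2\le t^2N_k^2\Lambda .$$
For the corresponding maps $F_k$, estimate (4.1) gives
$$E(F_k(\Gamma))\le E(\Gamma)-tN_k^2\Big(\frac4\pi-10t(1+\Lambda)\Big)\le E(\Gamma)-tN_k^2 .$$
After normalization, $F_k\to F$ uniformly. Now apply Lemma 3.4 and Fatou's lemma. ∎

**Proposition 5.2 (Gradient inequality).** There is $C=C(M,\Lambda)$ such that $E(\Gamma)\le C\,N(\Gamma)^2$ for all drawings of $M$ with $E(\Gamma)\le\Lambda$.

*Proof.* Suppose there are drawings $\Gamma_k$ with $0<E(\Gamma_k)\le\Lambda$ and $N(\Gamma_k)=o(\varepsilon_k)$, where $\varepsilon_k:=\|\Psi_k'\|$. In particular $N(\Gamma_k)\to0$. We pass to subsequences freely.

By Proposition 3.3 and Lemma 3.4, the drawings converge after Möbius transformations to a drawing of finite energy with all $S_T=0$. Proposition 4.2 then shows that $\Psi'_{T,k}\to0$ locally uniformly.

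*Step 1: no concentration.* We claim that $\sup\delta|\Psi'_{T,k}|\to0$ for each $T$. Otherwise there are points $\zeta_k$ with $\rho_k:=\delta(\zeta_k)\to0$ and $\rho_k|\Psi'_{T,k}(\zeta_k)|\ge c>0$. The functions
$$u_k(\xi):=\rho_k\Psi'_{T,k}(\zeta_k+\rho_k\xi)$$
are bounded in $L^2$. They converge locally uniformly on a half-plane or an infinite sector to a function $u\in L^2$ with $u(0)\ne0$. By the last inequality in (5.1), $u'=u^2/2$. Thus $u=-2/(\xi-\xi_0)$ for some $\xi_0$, which is not square integrable at infinity. This proves the claim.

*Step 2: linearization.* Step 1 and the identity $\Psi''=S+\frac12(\Psi')^2$ give $\|\delta\Psi_k''\|=o(\varepsilon_k)$. For holomorphic $u$, the weighted Poincaré inequality [5] reads $\|u-u(0)\|_{L^2(\Delta)}\le C\|\delta u'\|_{L^2(\Delta)}$. Hence
$$\|\Psi_k'-\Psi_k'(0)\|=o(\varepsilon_k).$$
Since $\Psi_k'(0)\to0$, we obtain $\varepsilon_k\to0$. We also find numbers $c_T\in\mathbb C$ such that
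$$\frac{\Psi_{T,k}-\Psi_{T,k}(0)}{\varepsilon_k}\to c_T\zeta\quad\text{in }H^1(\Delta),\qquad|\Delta|\sum_T|c_T|^2=1 .\tag{5.2}$$

*Step 3: contradiction.* Let $[a,b]$ be the positively oriented side corresponding to an edge $e$ of $T$. By (5.2) and the exponential integrability (3.1),
$$\log L_{e,k}=\psi_{T,k}(0)+\varepsilon_k\operatorname{Re}\Big(c_T\frac{a+b}2\Big)+o(\varepsilon_k),$$
and the normalized flat speed $e^{\psi_{T,k}}/L_{e,k}$ tends to $1$ in $L^2([a,b])$.

Consequently, as a function of normalized flat arclength on $e$, the quotient $(\theta_{T,k}-\theta_{T,k}(0))/\varepsilon_k$ converges in $L^1$ to an affine function with increment
$$\kappa_{T,e}:=\operatorname{Im}\big(c_T(b-a)\big).$$
By Lemma 3.2, $\kappa_{T',e}=-\kappa_{T,e}$ for the other triangle $T'$ at $e$. Also $\sum_{e\subset\partial T}\kappa_{T,e}=0$, so the terms $\psi_{T,k}(0)$ drop out of the following sum:
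$$0=\sum_T\sum_{e\subset\partial T}\kappa_{T,e}\log L_{e,k}=\varepsilon_k\sum_T\sum_{[a,b]}\operatorname{Re}\Big(c_T\frac{a+b}2\Big)\operatorname{Im}\big(c_T(b-a)\big)+o(\varepsilon_k).$$
The inner sum on the right is the area $|c_T|^2|\Delta|$ of the triangle $c_T\Delta$. By (5.2) we get $0=\varepsilon_k+o(\varepsilon_k)$, a contradiction. ∎

*Proof of Theorem 1.5.* Lemma 5.1 and Proposition 5.2 give $E(\Gamma_{j+1})\le rE(\Gamma_j)$ with $r=1-t/C<1$. By (5.1) and Lemma 5.1,
$$\|t\mu_{\Gamma_j}\|_\infty\le3tN(\Gamma_j)\le3\sqrt{tE(\Gamma_j)},$$
which decays geometrically. So the maps $G_j:=F_{j-1}\circ\dots\circ F_0$ are uniformly quasiconformal, and the dilatation of $G_k\circ G_j^{-1}$ tends to $1$ as $j,k\to\infty$. All these maps fix $0,1,\infty$, so $G_j$ converges uniformly to a quasiconformal map $G$. By Lemmas 3.4 and 2.1, $\Gamma_j$ converges to $G(\Gamma_0)$, which is a Möbius image of $\Gamma_*$.

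Interpolate the $j$-th step by the normalized maps with coefficients $t'\mu_{\Gamma_j}$, $0\le t'\le t$. This gives an isotopy from the identity to $G$ that fixes $\infty$. By Lemma 5.1, the energy during the $j$-th step is at most $E(\Gamma_j)$. Starting from a minimizing subdivision of $\gamma$ yields the statement for curves.

Finally, represent drawings modulo Möbius transformations by placing three chosen vertices at $0,1,\infty$. The set $\mathcal S$ of such drawings with $E\le\Lambda$ is compact by Proposition 3.3 and Lemma 3.4. If $\Gamma^{(k)}\to\Gamma$ in $\mathcal S$, then $\mu_{\Gamma^{(k)}}\to\mu_\Gamma$ at every point off the edges of $\Gamma$, with the uniform bound (5.1). Hence each interpolated step is a continuous map $\mathcal S\times[0,t]\to\mathcal S$.

The compact sets $\mathcal S\cap\{E\le r^j\Lambda\}$ shrink to the single drawing of zero energy. So the concatenation of all steps extends to a contraction of $\mathcal S$. ∎

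## Appendix A. An auxiliary statement

**Lemma A.1.** Let $A,B,C$ be the vertices of a positively oriented closed equilateral triangle that does not contain $0$. For a continuous branch of the logarithm on this triangle, the points $\log A,\log B,\log C$ form a nondegenerate, positively oriented triangle.

*Proof.* The claim holds when the origin is far from the triangle, since the logarithm is then close to a complex affine map on it. The complement of the triangle is connected. It therefore suffices to show that the three logarithms are never collinear.

Suppose they are. Relabel the points so that $\log C$ lies between the other two and $|B|\ge|A|$. Put $z=x+iy:=\log B-\log A$. Then $z\neq0$ and $x\ge0$. Moreover $|y|<\pi$, because a line separates the triangle from $0$. We have $C=Ae^{sz}$ for some $s\in(0,1)$.

For $0<s\le1$,
$$\frac d{ds}|e^{sz}-1|^2=2e^{sx}\big[x\,(e^{sx}-\cos sy)+y\sin sy\big]>0 .$$
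Hence $|C-A|<|B-A|$, which is impossible in an equilateral triangle. ∎
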